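\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The deficit in the anisotropic Poincar\'e inequality]
{The deficit in the optimal anisotropic Poincar\'e inequality for convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal factors, by how much the first Neumann eigenvalue of the Finsler-Laplacian on a convex domain exceeds the sharp bound $\pi^2/d_F^2$ of Wang-Xia. For every norm and in every dimension, the excess is comparable to $1/(12\sigma_F^2)-1/d_F^2$, where $\sigma_F^2$ is the largest variance of a linear function of norm one. We also classify the equality cases for all norms, prove stability of almost extremal functions, and obtain the Hang-Wang inequality with a constant independent of the dimension.

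\medskip
\noindent{\rm Keywords.} Finsler-Laplacian, first eigenvalue, Payne-Weinberger inequality, stability, needle decomposition.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the first Neumann eigenvalue of the Finsler-Laplacian
\[
Qu=\operatorname{div}\big(F(\nabla u)F_\xi(\nabla u)\big),
\]
where $F$ is a norm on $\R^n$. Let $\Omega\subset\R^n$ be a bounded convex domain and $\mu$ the uniform probability measure on it. The eigenvalue is the best constant in the anisotropic Poincar\'e inequality:
\begin{equation}\label{ray}
\lambda_1=\inf\left\{\int F^2(\nabla u)\,d\mu\ \Big|\ u\in W^{1,2}(\Omega),\ \int u\,d\mu=0,\ \int u^2d\mu=1\right\}.
\end{equation}
We take \eqref{ray} as the definition, so that neither $F$ nor $\partial\Omega$ has to be smooth.

Let $F^0(x)=\max_{F(\xi)\le1}\<\xi,x\>$ be the dual norm and $\mathcal W=\{F^0\le 1\}$ the unit {\it Wulff ball}. The {\it diameter} and the {\it largest variance} of $\Omega$ with respect to $F$ are
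\[
d_F=\sup_{x,y\in\Omega}F^0(x-y),\qquad \sigma_F^2=\max_{F(\xi)=1}\Var_\mu\<\xi,x\>.
\]
Wang-Xia \cite{WX} proved, for smooth $\Omega$ and $F\in C^1(\R^n\setminus\{0\})$, that
\begin{equation}\label{WX}
\lambda_1\ge \frac{\pi^2}{d_F^2},
\end{equation}
with equality only for segments. Our main result gives the size of the deficit in \eqref{WX}.

\begin{theorem}\label{main}
There are universal constants $c,C>0$ such that for every $n$, every norm $F$ on $\R^n$ and every bounded convex domain $\Omega\subset\R^n$,
\begin{equation}\label{two}
0\le c\left(\frac1{12\sigma_F^2}-\frac1{d_F^2}\right)\le\lambda_1-\frac{\pi^2}{d_F^2}\le C\left(\frac1{12\sigma_F^2}-\frac1{d_F^2}\right).
\end{equation}
Equality holds in \eqref{WX} if and only if $\overline\Omega=\omega+[0,1]v$ is a cylinder whose base $\omega$ lies in a level set of a linear function $\<\xi,\cdot\>$ with $F(\xi)=1$ and $\<\xi,v\>=d_F$. Such a domain exists if and only if $\mathcal W$ has a face of dimension $n-1$.
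\end{theorem}

For the Euclidean norm, \eqref{WX} is due to Payne-Weinberger \cite{PW}; see also \cite{Be}. It was extended to Finsler manifolds in \cite{WX2} and to the weighted anisotropic $p$-Laplacian in \cite{DGP}. Hang-Wang \cite{HW} conjectured that in the Euclidean case a term $cw^2/d^4$ can be added, where $w$ is the width and $d$ the diameter. Amato-Bucur-Fragal\`a \cite{ABF1} proved this in the stronger form
\begin{equation}\label{ABF}
\lambda_1\ge\frac{\pi^2}{d^2}+c(n)\frac{a_2^2}{d^4},
\end{equation}
where $a_2$ is the second largest semi-axis of the John ellipsoid. They treated the $p$-Laplacian in \cite{ABF2}. For planar domains see also Wang-Xu \cite{WXu} and Li-Sun-Wang \cite{LSW}. All these refinements are lower bounds for the Euclidean norm, and they are either planar or depend on the dimension.

The lower bound in \eqref{two} rests on a stability theorem for the Poincar\'e inequality itself.

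\begin{theorem}\label{stab}
Let $\Omega$ and $F$ be as in Theorem \ref{main}, with $d_F=1$. Let $u\in W^{1,2}(\Omega)$ satisfy $\int u\,d\mu=0$ and $\int u^2d\mu=1$. Then there is an affine function $t:\Omega\to[-\frac12,\frac12]$ with $F(\nabla t)\le1$ such that
\[
\big(1-12\Var_\mu t\big)+\int\big(u-\sqrt2\sin\pi t\big)^2d\mu\le C\left(\int F^2(\nabla u)\,d\mu-\pi^2\right),
\]
where $C$ is universal. Both terms on the left are nonnegative.
\end{theorem}

We prove \eqref{two} and Theorem \ref{stab} for every probability measure $\mu$ with a log-concave density on $\Omega$. In that generality the test functions are taken in $C^1(\R^n)$.

No remainder that depends only on the width can be valid for all norms, since a cube gives equality in \eqref{WX} when $F$ is the $\ell^1$ norm. The shape of $\mathcal W$ has to enter. Define the {\it width} and the {\it modulus of convexity} by
\begin{gather*}
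w_F=\min_{F(\xi)=1}\ \sup_{x,y\in\Omega}\<\xi,x-y\>,\\
\delta_F(\tau)=\inf\left\{1-F^0\big(\tfrac{x+y}2\big)\ \big|\ x,y\in\mathcal W,\ F^0(x-y)\ge\tau\right\}.
\end{gather*}

\begin{corollary}\label{cor}
Let $n\ge2$. With a universal constant $c>0$,
\begin{equation}\label{mod}
\lambda_1\ge\frac{\pi^2}{d_F^2}+\frac{c}{d_F^2}\,\delta_F\Big(\frac{w_F}{8d_F}\Big).
\end{equation}
If $F$ is the Euclidean norm and $\sigma_1^2\ge\dots\ge\sigma_n^2$ are the eigenvalues of the covariance matrix of $\Omega$, then
\begin{equation}\label{euc}
\lambda_1\ge\frac{\pi^2}{d^2}+c\,\frac{w^2+\sigma_2^2+\dots+\sigma_n^2}{d^4}.
\end{equation}
\end{corollary}

Thus the Hang-Wang inequality holds with a constant independent of $n$. Since $a_2^2\le n(n+2)\sigma_2^2$ by \cite[Theorem 4.1]{KLS}, we also recover \eqref{ABF}, with $c(n)=c/n^2$.

Estimate \eqref{two} contains the Kannan-Lov\'asz-Simonovits (KLS) inequality $\lambda_1\ge c/\sigma_F^2$, conjectured in \cite{KLS} and proved in the recent preprints \cite{SZ,BKL,BK}. We use that theorem and do not reprove it. It serves only to remove the dependence on $n$. With the classical estimate of \cite{KLS,Bo} in its place, all our results hold with constants depending on $n$ alone. For the Euclidean norm, the classical estimate already gives Theorem \ref{stab} and \eqref{euc} with universal constants (Remark \ref{rem}).

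The proof has a local and a global part. Let $\Phi$ be the minimum over $t$ of the left-hand side in Theorem \ref{stab}. We first prove the theorem under the assumption that $\Phi$ is small. Here we use Klartag's needle decomposition \cite{Kl}, which was applied to spectral stability in positive curvature by Cavalletti-Mondino-Semola \cite{CMS}. The difficulty is that $F$ has no uniform convexity. As a substitute we show that, when $\Phi$ is small, the Wulff ball has an almost flat face, so that transversal derivatives of $u$ are expensive. We then remove the smallness assumption by a continuity argument in the space of log-concave measures. It is a variant of the extreme point method of Fradelizi-Gu\'edon \cite{FG}.

We do not determine the best constants in \eqref{two}, and our $c$ is not explicit. The weights $e^{bx}$ on an interval, with $b\to\infty$, show that $c\le3$ in the weighted statement. The value $c=3$ would imply the KLS inequality with the best possible constant, and we leave this question open.

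Section \ref{pre} contains the one-dimensional estimates and describes measures with an almost uniform marginal. Theorems \ref{main} and \ref{stab} are proved in Section \ref{sharp}, and Corollary \ref{cor} in Section \ref{width}.

\section{Preliminary}\label{pre}

The letters $c,C$ denote positive universal constants which may change from line to line. A hypothesis such as $\rho\le c$ means that $\rho$ is sufficiently small.

A probability measure is {\it log-concave} if it has a log-concave density on the affine hull of its support. Its {\it dimension} is that of this hull. We use the following standard facts; see \cite{BGVV}.
\begin{itemize}
\item[(L1)] (Pr\'ekopa, Borell) Log-concavity of $\mu$ is equivalent to $\mu((1-s)A+sB)\ge\mu(A)^{1-s}\mu(B)^s$ for compact $A,B$ and $0<s<1$. It is preserved by weak limits and convolutions. Marginals of log-concave functions are log-concave.
\item[(L2)] (Borell) If $p$ is a seminorm and $\mu\{p(x-x_0)\le r\}\ge\frac23$, then $\int p(x-x_0)^4d\mu\le Cr^4$.
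\item[(L3)] A log-concave probability density on $\R^2$ with mean zero and identity covariance is at most $Ce^{-c|x|}$.
\end{itemize}

Let $\nu$ have a log-concave density and covariance $\Sigma$ on a Euclidean space, and write $D$ for the gradient there. Every locally Lipschitz $f$ with median $M$ satisfies
\begin{equation}\label{kls}
\int|f-M|\,d\nu\le A\int|Df|\,d\nu .
\end{equation}
By \cite{KLS,Bo} one can take $A=C(\tr\Sigma)^{1/2}$. By the KLS theorem \cite{SZ,BKL,BK} one can take $A=C\|\Sigma\|_{\rm op}^{1/2}$; the equivalence of its $L^1$ and $L^2$ forms can be found in \cite{Mi}. Applying \eqref{kls} to $(f-M)|f-M|$ gives
\begin{equation}\label{kls2}
\int(f-M)^2d\nu\le2A\int|f-M||Df|\,d\nu,\qquad \Var_\nu f\le4A^2\int|Df|^2d\nu .
\end{equation}

We begin in dimension one. Put
\[
J=[-\tfrac12,\tfrac12],\qquad g(s)=\sqrt2\sin\pi s,
\]
and let $h_b=1+bs+O(b^2)$ be the probability density on $J$ proportional to $e^{bs}$.

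\begin{lemma}\label{1d}
Let $\nu$ be a probability measure on $J$ with log-concave density $h$, and let $R=1-12\Var_\nu s$.
\begin{itemize}
\item[(i)] $R\ge0$, with equality only if $\nu$ is uniform. The first nonzero Neumann eigenvalue of $\nu$ is at most $\pi^2+CR/(1-R)$.
\item[(ii)] If $R\le\rho\le c$, there is $b$ with $b^2\le C\rho$ such that
\[
\Big(1-\frac{C\rho}{\frac12-|s|}\Big)h_b\le h\le(1+C\rho)h_b,\qquad \int_J|h-h_b|\le C\rho .
\]
\item[(iii)] Let $f\in C^1(J)$, $\int f\,d\nu=0$ and $E(f)=\int(f'^2-\pi^2f^2)\,d\nu$. There is $a\in\R$ with
\[
a^2R+\|f-ag\|^2_{W^{1,2}(\nu)}\le CE(f),\qquad a^2\le C\int f^2d\nu+CE(f).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $\beta$ so that $h_\beta$ and $h$ have the same mean. The set $\{h>h_\beta\}$ is an interval. Subtracting from a convex $\phi$ the affine function that agrees with it at the ends of this interval, we get $\int\phi\,(h_\beta-h)\ge0$. The inequality is strict for $\phi=s^2$ unless $h=h_\beta$ a.e.

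The variance of $h_\beta$ is
\[
\beta^{-2}-\tfrac14\sinh^{-2}(\beta/2)=\tfrac1{12}-\tfrac1{240}\beta^2+O(\beta^4).
\]
It tends to $0$ as $|\beta|\to\infty$. It is less than $\frac1{12}$ for $\beta\ne0$, because $(1-x^2/3)\sinh^2x<x^2$ for $x\neq0$, by comparison of Taylor coefficients. Hence $R\ge c\min(\beta^2,1)$, and $R=0$ only if $\nu$ is uniform.

The convex functions $\frac12\|\phi''\|_\infty s^2\pm\phi$ show that $|\int\phi\,(h-h_\beta)|\le R\|\phi''\|_\infty/24$ for all $\phi\in C^2(J)$. So for $R\le c$,
\begin{equation}\label{gmom}
\int g\,d\nu=O(\sqrt R),\quad \int g^2d\nu=1+O(R),\quad\int g'^2d\nu=\pi^2+O(R).
\end{equation}
The eigenvalue bound follows by testing with $g$ if $R\le c$, and with $s$ otherwise.

(ii) Suppose first that $h=e^{-U}$ is smooth and positive on $J$. Let $f_k$ be the normalized Neumann eigenfunctions, with eigenvalues $\lambda_k$. As in \cite{PW}, the function $w=f_k'\sqrt h$ vanishes at $\pm\frac12$ and solves
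\[
-w''+qw=\lambda_kw,\qquad q=\tfrac12U''+\tfrac14U'^2\ge0 .
\]
Thus $\e:=\lambda_1-\pi^2\ge0$ and $\lambda_2\ge4\pi^2$.

Assume $\e\le c$. Take $k=1$ and rescale so that $\int_Jw^2=1$. Then $\int_J(w'^2-\pi^2w^2)+\int_Jqw^2=\e$. By Fourier expansion, $\pm w=\gamma\cos\pi s+w_1$ with $\gamma\ge1$ and $\int_J w_1'^2\le\frac43\e$. Put $l=\frac12-|s|$. Since $\cos\pi s\ge2l$ and $|w_1|\le2\sqrt{\e l}$, we have $|w|\ge l$ on $J'=\{l\ge4\e\}$. Therefore
\[
\int_{J'}(U''+U'^2)\,l^2\le4\e .
\]
Let $b=-U'(0)$. As $|U'|\ge|b|$ on one side of $0$, we get $b^2\le C\e$. The function $\tilde U=U-U(0)+bs$ is nonnegative, and $\int_{J'}\tilde U\le\frac12\int_{J'}U''l^2\le2\e$. Writing $h=Bh_be^{-\tilde U}$, we find $1\ge B\int_{J'}h_b(1-\tilde U)\ge B(1-C\e)$. Hence
\begin{equation}\label{dom}
h\le(1+C\e)h_b,\qquad\int_J|h-h_b|\le C\e,\qquad R\le C\e .
\end{equation}

By (i), $\e\le CR$ when $R\le c$. This proves the upper bound and the $L^1$ bound in (ii). They extend to general $\nu$, which is a weak limit of smooth ones. Finally, $h/h_b$ is unimodal, so on one side of a given point $s$ it does not exceed its value at $s$. That side has length at least $\frac12-|s|$, and the lower bound follows from the $L^1$ bound.

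(iii) Since $|g(s)|\ge2\sqrt2|s|$, we have $R+\int g^2d\nu\ge\frac23$. So the second inequality follows from the first, and by approximation we may again take $h$ smooth and positive. Decompose $f=a_1f_1+f_\perp$ orthogonally. As $\lambda_2\ge4\pi^2$,
\[
E(f)\ge a_1^2\e+c\|f_\perp\|^2_{W^{1,2}(\nu)} .
\]
If $\e\ge c$, take $a=0$. Otherwise write in the same way $g=\int g\,d\nu+\gamma_1f_1+g_\perp$. By \eqref{gmom} and \eqref{dom}, $(\int g\,d\nu)^2+\|g_\perp\|^2_{W^{1,2}(\nu)}\le C\e$ and $|\gamma_1|\ge\frac12$. Take $a=a_1/\gamma_1$.
\end{proof}

From now on $K\subset\R^n$ is a compact convex set of $F^0$-diameter at most $1$, and $\mu$ is a log-concave probability measure on $K$, of any dimension. Let $\A$ be the compact set of affine functions $t$ with $F(\nabla t)\le1$ and $t(K)\subset J$. Every $\xi$ with $F(\xi)\le1$ is the gradient of some $t\in\A$. By Lemma \ref{1d}(i),
\[
R(t):=1-12\Var_\mu t\ge0\qquad\text{for }t\in\A .
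\]

The next lemma is a form of the logarithmic isoperimetric inequality of \cite{Bo,KLM}.

\begin{lemma}\label{small}
If $0\le f\in C^1(\R^n)$ and $\mu\{f>0\}\le v$, then
\[
\log\frac1v\int f\,d\mu\le\int F(\nabla f)\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $f_s(x)=\max_{x+s\mathcal W}f$, and let $B=K\cap\{f\ge\tau\}$ for $\tau>0$. Then $\{f_s\ge\tau\}\supset(1-s)B+sK$. By (L1), $\mu\{f_s\ge\tau\}\ge\mu(B)^{1-s}\ge v^{-s}\mu(B)$. Integrate in $\tau$ and differentiate at $s=0$.
\end{proof}

We use the needle decomposition in the following form.

\begin{lemma}[\cite{Kl}, Theorems 1.4 and 1.5]\label{needle}
Let $\mu$ have dimension at least two, and fix a Euclidean metric on its affine hull. Let $u$ be continuous, with $\int u\,d\mu=0$ and $u\ne0$ a.e. Let $\varphi$ maximize $\int u\varphi\,d\mu$ among $1$-Lipschitz functions. Then $\mu$ disintegrates into probability measures $\mu_\alpha$ with positive log-concave densities on disjoint open segments, called needles. On almost every needle, $D\varphi$ is a constant unit vector $e_\alpha$ parallel to the needle, and
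\[
\int u\,d\mu_\alpha=0,\qquad\int u\varphi\,d\mu_\alpha\ge0 .
\]
\end{lemma}

Here the cited theorems are applied to Lebesgue measure on the relative interior of the support, and to $u$ times the density of $\mu$. For the last inequality, note that an optimal coupling of $u_-\mu$ and $u_+\mu$ is carried by pairs $(x,y)$ with $\varphi(y)-\varphi(x)=|y-x|$. Almost every such pair lies on one needle, so $\int_Bu\varphi\,d\mu\ge0$ for every measurable union $B$ of needles.

We also need Pr\'ekopa's theorem with a remainder. The computation below is the known local proof of that theorem; compare \cite{BBN}. The link between Poincar\'e constants and the stability of the Brunn-Minkowski inequality appears in \cite{EK}. We write $W_2$ for the quadratic transport distance.

\begin{lemma}\label{prek}
Let $e^{-\Psi(\tau,y)}$ be a smooth probability density on $\R\times\R^k$, with $D^2\Psi$ between two positive multiples of the identity. Let $e^{-U(\tau)}$ be its marginal, $\nu^\tau$ its conditional measures, and $\bar\nu^\tau$ their translates with barycenter $0$. Suppose that $\Var_{\nu^\tau}f\le P\int|Df|^2d\nu^\tau$ for all $f$ and all $\tau\in[a,b]$. Then
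\[
W_2^2(\bar\nu^a,\bar\nu^b)\le P\,(b-a)\big(U'(b)-U'(a)\big).
\]
\end{lemma}

\begin{proof}
Fix $\tau$. Let $\mathbb E$ denote integration against $\nu^\tau$, and put $L=\Delta_y-D_y\Psi\cdot D_y$ and $\Gamma=\Psi_\tau-\mathbb E\Psi_\tau$. Then $\partial_\tau\nu^\tau=-\Gamma\nu^\tau$ and $U''=\mathbb E\Psi_{\tau\tau}-\mathbb E\Gamma^2$. For $\psi\in C_c^\infty(\R^k)$, integration by parts and the Bochner formula give
\[
0\le\mathbb E\,D^2\Psi\big((1,D\psi),(1,D\psi)\big)=U''+\mathbb E(\Gamma-L\psi)^2-\mathbb E|D^2\psi|^2 .
\]
The functions $L\psi$ are dense among the mean zero functions in $L^2(\nu^\tau)$; see \cite{CFM}. Choose $L\psi_j\to\Gamma$. By the Poincar\'e inequality, $\limsup\mathbb E|D\psi_j-\mathbb ED\psi_j|^2\le PU''$.

For Lipschitz $f$ we have $\partial_\tau\mathbb Ef=\lim\mathbb E(Df\cdot D\psi_j)$. In particular the barycenter moves with velocity $\lim\mathbb ED\psi_j$. Hence
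\[
\Big|\partial_\tau\int f\,d\bar\nu^\tau\Big|\le\sqrt{PU''}\,\|Df\|_{L^2(\bar\nu^\tau)} .
\]
For bounded Lipschitz $f$, let $f_\tau(y)=\inf_z\{f(z)+\frac{|y-z|^2}{2(\tau-a)}\}$. It satisfies $\partial_\tau f_\tau=-\frac12|Df_\tau|^2$ a.e., so $\frac d{d\tau}\int f_\tau\,d\bar\nu^\tau\le\frac12PU''$. Integrate over $[a,b]$ and use Kantorovich duality.
\end{proof}

We can now describe a measure with an almost uniform marginal. Its sections are almost translates of each other along a vector $V$, and the Wulff ball is almost flat near $V$.

\begin{lemma}\label{cyl}
Let $\mu$ have dimension at least two, and let $H$ be the linear space parallel to its affine hull. Let $t\in\A$ satisfy $R(t)\le\rho$, where $0<\rho\le c$. Put $\xi=\nabla t$, $N=H\cap\xi^\perp$ and $T=\{\frac18\le t\le\frac38\}$, and let $\mu^\tau$ be the conditional measure on $\{t=\tau\}$. There are a Euclidean norm $|\cdot|\ge F^0$ on $H$ and a vector $V\in H$, with $\<\xi,V\>=1$ and $1\le|V|\le C$, such that:
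\begin{itemize}
\item[(i)] \eqref{kls} holds with $A\le C$ for $\mu$ and for its normalized restriction to $T$;
\item[(ii)] for $a,b\in[-\frac38,\frac38]$ there is a coupling $(X,Y)$ of $\mu^a$ and $\mu^b$ with $\mathbb E|Y-X-(b-a)V|^2\le C\rho$;
\item[(iii)] $1\le F^0(V+z)\le1+C\rho$ for all $z\in N$ with $|z|\le2c_1$, where $c_1\in(0,1)$ is universal.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar x$ and $\Sigma$ be the barycenter and the covariance of $\mu$, and let $h$ be the density of $t$. Choose $|\cdot|$ so that $\Sigma$ is $\frac1{12}$ times the identity of $H$. For $\zeta\in\R^n$, the squared norm of the functional $\<\zeta,\cdot\>$ on $H$ is $12\Var_\mu\<\zeta,x\>\le F^2(\zeta)$. Hence $F^0\le|\cdot|$. By Lemma \ref{1d}(ii), $\mu(T)\ge\frac18$. So the restriction to $T$ has covariance at most $8\Sigma$, and (i) follows.

Let $y$ be an affine function with mean $0$ and variance $1$. Split it into a multiple of $t-\int t\,d\mu$ and a part uncorrelated with $t$. Then (L3) gives
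\begin{equation}\label{exp}
\int e^{c|y|}d\mu^\tau\le C\qquad\text{whenever }h(\tau)\ge\tfrac14 .
\end{equation}
For such $\tau$, the covariance of $\mu^\tau$ is at most $C\Sigma$, and its barycenter $m(\tau)$ satisfies $|m(\tau)-\bar x|\le C$.

\smallskip
{\it Proof of} (ii). We work on $I=[-\frac12+\eta,\frac12-\eta]$, where $\eta\le\frac18$ is a universal constant to be fixed below. Until then the constants multiplying $\rho$ or $\sqrt\rho$ may depend on $\eta$. By Lemma \ref{1d}(ii), the concave function $\log h$ differs from an affine function by $O(\rho)$ on the $\eta/2$-neighborhood of $I$. So its slope varies by $O(\rho)$ on the $\eta/4$-neighborhood.

Approximate $\mu$ by convolving it with a narrow Gaussian on $H$ and multiplying by a wide Gaussian. The marginal densities converge uniformly near $I$. For $\tau\in I$, the conditional measures converge in total variation and satisfy \eqref{exp} uniformly. By \eqref{kls2}, Lemma \ref{prek} applies to them with $P\le C$. In the limit,
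\begin{equation}\label{w2}
W_2^2(\bar\mu^a,\bar\mu^b)\le C\rho\qquad\text{for }a,b\in I .
\end{equation}

Let $\ell(\tau)=\ell(0)+\tau V$ agree with $m(\tau)$ at the ends of $I$. Then $\<\xi,V\>=1$ and $1\le|V|\le C$. Let $y$ be affine with $y(\bar x)=0$ and $|Dy|=1$. By (L1), the function
\[
\tau\mapsto\log h(\tau)+\log\int e^{\sqrt\rho\,y}\,d\mu^\tau
\]
is concave. By \eqref{exp}, on $I$ it equals an affine function plus $\sqrt\rho\,y(m(\tau))+O(\rho)$. Comparison with its chord gives $y(m(\tau))-y(\ell(\tau))\ge-C\sqrt\rho$. Since $y$ is arbitrary, $|m-\ell|\le C\sqrt\rho$ on $I$. With \eqref{w2}, this proves (ii) for all $a,b\in I$.

\smallskip
{\it Proof of} (iii). The lower bound holds because $\<\xi,V+z\>=1$. Now let $y$ be an affine function on the hull which vanishes on the line $\ell$ and has $|Dy|=1$. Its laws under $\mu^\tau$, $\tau\in I$, have mean $O(\sqrt\rho)$ and are within $W_2$-distance $C\sqrt\rho$ of each other. By (L2) and \eqref{exp}, its fourth moments under $\mu$ and $\mu^0$ are bounded independently of $\eta$. As $\mu\{t\notin I\}\le4\eta$,
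\[
\frac1{12}\le\int y^2d\mu\le\sup_{\tau\in I}\int y^2d\mu^\tau+C\sqrt\eta .
\]
Fix $\eta$ so that the last term is at most $\frac1{48}$. For small $\rho$ we get $\int y^2d\mu^0\ge\frac1{24}$. H\"older's inequality gives $\int|y|\,d\mu^0\ge c$, hence $\int y_+d\mu^0\ge c$, and then $\mu^0\{y\ge c\}\ge c$. So there is a universal $c_1>0$ with
\[
c_1\le p:=\int e^{-(y-c_1)_+}d\mu^0\le1-2c_1 .
\]

The function $\tilde h(\tau)=h(\tau)\int e^{-(y-c_1)_+}d\mu^\tau$ is log-concave and equals $p+O(\sqrt\rho)$ on $I$. Therefore $\tilde h\le p+C\sqrt\rho\le1-c_1$ on all of $J$. By Lemma \ref{1d}(ii), $h>1-c_1$ at $\tau=\pm(\frac12-C_1\rho)$ if $C_1$ is a large universal constant. Thus both of these sections of the support contain points with $y>c_1$. The same holds for $-y$.

Given $\zeta\in\R^n$, write $\<\zeta,x\>=\zeta_1t+\zeta_2y+{\rm const}$ on the hull, with $y$ as above. The oscillation of $\<\zeta,x\>$ on $K$ is at most $F(\zeta)$, so
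\[
F(\zeta)\ge(1-2C_1\rho)|\zeta_1|+2c_1|\zeta_2|\ge(1-2C_1\rho)\<\zeta,V+z\>
\]
for $z\in N$ with $|z|\le2c_1$. This proves (iii).
\end{proof}

\begin{remark}\label{rem}
If $F$ is Euclidean, Lemma \ref{cyl} needs only the classical bound $A=C(\tr\Sigma)^{1/2}$. Let $\Pi:H\to N$ be the $F^0$-orthogonal projection. Consider the two sections of the support at $\tau=\pm(\frac12-C\rho)$, with $C$ so large that $h\ge\frac34$ there. If $x$ lies in one and $x'$ in the other, Pythagoras' theorem gives $F^0(\Pi(x-x'))\le C\sqrt\rho$. So both lie in a cylinder $\{F^0(\Pi(x-x_0))\le C\sqrt\rho\}$. By (L1) this cylinder has measure at least $\frac23$, and by (L2),
\begin{equation}\label{trans}
\int F^0\big(\Pi(x-\bar x)\big)^2d\mu\le C\rho .
\end{equation}
Now take $|v|^2=F^0(v-\Pi v)^2+\rho^{-1}F^0(\Pi v)^2$. In this metric $\tr\Sigma\le C$, and the proofs of (i) and (ii) apply with $\eta=\frac18$. If $e\in H$ is an $F^0$-unit normal of $N$, then $\<\xi,e\>^2\ge12\Var_\mu t\ge1-\rho$. Hence $F^0(V+z)^2\le(1-\rho)^{-1}+\rho|V+z|^2$ for $z\in N$, which gives (iii).
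\end{remark}

\section{Sharp estimate of the deficit}\label{sharp}

Let $K$ and $\mu$ be as in Section \ref{pre}. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $\|f\|_S=\|f1_S\|$. For a polynomial $u$ with $\int u\,d\mu=0$ and $\|u\|=1$, put
\[
\e=\int F^2(\nabla u)\,d\mu-\pi^2,\qquad\Phi=\min_{t\in\A}\big\{R(t)+\|u-g(t)\|^2\big\}.
\]
Lemmas \ref{1d}(iii) and \ref{needle} show that $\e\ge0$. The choice $t=0$ shows that $\Phi\le2$. The main work lies in the following local theorem.

\begin{theorem}\label{gap}
There are universal constants $c_0,C_0>0$ such that $\Phi\le C_0\e$ whenever $\mu$ is one-dimensional or $\Phi\le c_0$.
\end{theorem}

\begin{proof}
Let $\mu$ be one-dimensional. We may assume $\e\le c$. Choose $t\in\A$ which is an $F^0$-arclength parameter on the support. Lemma \ref{1d}(iii) gives $a^2R(t)+\|u-ag(t)\|^2\le C\e$. Then $|a|\ge\frac12$, so $R(t)\le C\e$. By \eqref{gmom}, $|a|=1+O(\sqrt\e)$. Using $t$ or $-t$, we obtain $\Phi\le C\e$.

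For the other case we argue by contradiction. If it fails, there is a sequence of data $(n,F,K,\mu,u)$, with $\mu$ of dimension at least two, along which
\[
0<\Phi\to0,\qquad\e=o(\Phi).
\]
We omit the index of the sequence. Let $t$ attain the minimum in $\Phi$, and let $r=u-g(t)$, so that $\|r\|^2\le\Phi$. Apply Lemma \ref{cyl} with $\rho=\Phi$. From now on $|\cdot|$, the dot product and $D$ refer to the Euclidean structure of that lemma. Note that $|Df|\le F(\nabla f)$. In five steps we construct $\tilde t\in\A$ with $R(\tilde t)+\|u-g(\tilde t)\|^2=o(\Phi)$, which contradicts the definition of $\Phi$.

\medskip
\noindent{\bf Step 1:} Large values of $r$ are negligible.

The polynomial $u$ is nonzero $\mu$-a.e., so Lemma \ref{needle} applies. On each needle let $s\in J$ be the $F^0$-arclength, measured from the midpoint in the direction $e_\alpha$. A prime denotes $d/ds$, and $\|\cdot\|_\alpha$ is the norm of $L^2(\mu_\alpha)$. Quantities indexed by $\alpha$ are regarded as functions that are constant on each needle. Put
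\[
R_\alpha=1-12\Var_{\mu_\alpha}s,\qquad\e_\alpha=\int\big(F^2(\nabla u)-\pi^2u^2\big)d\mu_\alpha .
\]
Then $\int\e_\alpha\,d\mu=\e$. Since $|u'|\le F(\nabla u)$, Lemma \ref{1d}(iii) gives numbers $a_\alpha$ with
\begin{equation}\label{N}
a_\alpha^2R_\alpha+\|u-a_\alpha g(s)\|^2_{W^{1,2}(\mu_\alpha)}+\int\big(F^2(\nabla u)-u'^2\big)d\mu_\alpha\le C\e_\alpha
\end{equation}
and $a_\alpha^2\le C(1+\|r\|_\alpha^2+\e_\alpha)$. We let $a_\alpha$ minimize the left-hand side, so that it is measurable. It follows that for every Borel set $S$,
\begin{equation}\label{loc}
\int_S\big(F^2(\nabla u)+u^2\big)d\mu\le C\big(\mu(S)+\Phi\big).
\end{equation}

Fix $\delta>0$ and let $S=\{|r|>\delta/2\}$, so that $\mu(S)\le4\Phi/\delta^2$. Apply Lemma \ref{small} to $(|r|-\delta/2)_+^2$. With the Cauchy-Schwarz inequality and \eqref{loc} we get
\[
\log^2\Big(\frac{\delta^2}{4\Phi}\Big)\,\big\|(|r|-\delta/2)_+\big\|^2\le4\int_SF^2(\nabla r)\,d\mu\le C(1+\delta^{-2})\Phi .
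\]
Thus $\|r\|^2_{\{|r|>\delta\}}=o(\Phi)$ for each fixed $\delta$. We now let $\delta\to0$ along the sequence, so slowly that
\begin{equation}\label{tail}
\delta^{-2}\big(\e+\|r\|^2_{\{|r|>\delta\}}\big)=o(\Phi).
\end{equation}
In particular,
\begin{equation}\label{ui}
\|r\|_S^2=o(\Phi)\qquad\text{whenever }\mu(S)\le C\Phi .
\end{equation}

\medskip
\noindent{\bf Step 2:} Outside a set of measure $o(\Phi)$, the needles are almost uniform and $t$ is close to $s$.

On a needle write $t=t_\alpha+k_\alpha s$, where $|k_\alpha|\le1$. By Lemma \ref{1d}(i), the needle has $F^0$-length at least $\sqrt{1-R_\alpha}$. As $t$ takes values in $J$, we have $|t_\alpha|\le\frac12(1-|k_\alpha|+R_\alpha)$, and so
\begin{equation}\label{ts}
|t-s|\le1-k_\alpha+R_\alpha .
\end{equation}
This holds for every member of $\A$, with its own slope.

Call a needle {\it irregular} if $\e_\alpha>\delta^2$ or $\|r\|_\alpha>2\delta$. In the second case $\|r1_{\{|r|>\delta\}}\|_\alpha^2\ge3\delta^2$. By \eqref{tail}, the irregular needles have total measure $o(\Phi)$. Call any other needle {\it null} if $|a_\alpha|\le\sqrt\delta$, and {\it good} otherwise. Let $G$ be the union of the good needles. By \eqref{N} and \eqref{tail},
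\begin{equation}\label{Ra}
R_\alpha\le C\delta\ \text{ on }G,\qquad\int_GR_\alpha\,d\mu=o(\Phi).
\end{equation}
So Lemma \ref{1d}(ii) applies on every good needle.

Fix a nonzero $\phi\in C_c^\infty(0,\frac14)$ with $\phi\ge0$. Since $(g(t))''=-\pi^2k_\alpha^2g(t)$, integration by parts on a good needle gives
\[
\int\big(g(t)-a_\alpha g(s)\big)\big(\phi''+\pi^2k_\alpha^2\phi\big)\,ds=\pi^2a_\alpha(1-k_\alpha^2)\int g\phi\,ds .
\]
Therefore
\begin{equation}\label{ode}
|a_\alpha|(1-k_\alpha^2)\le C\|g(t)-a_\alpha g(s)\|_\alpha\le C\big(\|r\|_\alpha+\sqrt{\e_\alpha}\big)\le C\delta .
\end{equation}
Hence $|k_\alpha|\to1$ uniformly on $G$. By \eqref{ts} for $\pm t$ and by \eqref{ode}, also $a_\alpha-k_\alpha\to0$ uniformly. Lemma \ref{needle} gives $\int us\,d\mu_\alpha\ge0$, which excludes $a_\alpha$ near $-1$. Using \eqref{ode} again, we obtain
\begin{equation}\label{good}
a_\alpha,k_\alpha\to1\ \text{ uniformly on }G,\qquad\int_G(1-k_\alpha+R_\alpha)^2d\mu\le C\Phi .
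\end{equation}

It remains to bound the total measure $p_0$ of the null needles. Fix $\tau\in(0,\frac14)$. On a null needle $\|g(t)\|_\alpha\le C\sqrt\delta$, so $\mu_\alpha\{|t|\le\tau\}\ge1-o(1)$. On a good needle, the set $\{|t|\le\tau\}$ contains the interval $|s+t_\alpha/k_\alpha|\le\tau$. By Lemma \ref{1d}(ii), this interval has $\mu_\alpha$-measure at least
\[
2\tau\big(1-C\sqrt{R_\alpha}\,|t_\alpha|\big)-CR_\alpha\ge2\tau-C\tau t_\alpha^2-CR_\alpha .
\]
The same lemma bounds $\mu\{|t|\le\tau\}$ from above. With \eqref{Ra} and \eqref{good} we find
\[
2\tau(1+C\Phi)\ge\mu\{|t|\le\tau\}\ge2\tau(1-p_0)+(1-o(1))p_0-C\tau\Phi-o(\Phi).
\]
Thus $p_0\le C\tau\Phi+o(\Phi)$. As $\tau$ is arbitrary,
\begin{equation}\label{bad}
\mu(G^c)=o(\Phi).
\end{equation}

\medskip
\noindent{\bf Step 3:} With $e=V/|V|$, we have $\int|e_\alpha-e|^2d\mu\le C\Phi$.

Let $\psi=\varphi-e\cdot(x-\bar x)-\int\varphi\,d\mu$, and let $\Theta^2=\int|D\psi|^2d\mu=\int|e_\alpha-e|^2d\mu$. By \eqref{kls2}, $\|\psi\|\le C\Theta$. Let $|\tau|\le\frac18$. Lemma \ref{cyl}(ii) couples $\mu^{\tau-1/4}$ and $\mu^{\tau+1/4}$ so that $Y-X=\frac12V+Z$ with $\mathbb E|Z|^2\le C\Phi$. Since $|V|\ge1$,
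\[
\psi(Y)-\psi(X)\le|\tfrac12V+Z|-e\cdot(\tfrac12V+Z)\le|Z|^2 .
\]
Fix a nonzero even $\chi_0\in C_c^\infty(-\frac18,\frac18)$ with $\chi_0\ge0$, and put $\chi(\tau)=\chi_0(\tau-\frac14)-\chi_0(\tau+\frac14)$. The last estimate gives $\int\chi(\tau)\int\psi\,d\mu^\tau d\tau\le C\Phi$. The density of $t$ is $1+O(\sqrt\Phi)$ on the support of $\chi$, so
\begin{equation}\label{up}
\int\chi(t)\psi\,d\mu\le C\Phi+C\sqrt\Phi\,\Theta .
\end{equation}

Let $\tilde\chi=\chi(s)-\int\chi(s)\,d\mu_\alpha$ on $G$, and $\tilde\chi=0$ elsewhere. As $\chi$ is odd, $\int\chi(s)\,d\mu_\alpha=O(\sqrt{R_\alpha})$. By \eqref{ts}, \eqref{Ra}, \eqref{good} and \eqref{bad}, we have $\|\chi(t)-\tilde\chi\|^2\le C\Phi$. On a needle, $\psi$ is affine in $s$ with slope
\[
\frac{1-e\cdot e_\alpha}{F^0(e_\alpha)}\ge\frac12|e_\alpha-e|^2 .
\]
On a good needle, $\int\tilde\chi\,d\mu_\alpha=0$ and $\int\tilde\chi s\,d\mu_\alpha\ge c$. Hence
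\[
\int\chi(t)\psi\,d\mu\ge c\big(\Theta^2-4\mu(G^c)\big)-C\sqrt\Phi\,\Theta .
\]
Together with \eqref{up}, this yields $\Theta^2\le C\Phi$.

\medskip
\noindent{\bf Step 4:} There is $\tilde t\in\A$ with $R(\tilde t)=o(\Phi)$ and $\|\tilde t-t\|^2=o(\Phi)$.

Let $G_1$ be the union of the good needles for which $e_\alpha$ is a positive multiple of $V+z_\alpha$, with $z_\alpha\in N$ and $|z_\alpha|\le c_1$. Since $|V|\le C$, we have $|z_\alpha|\le C|e_\alpha-e|$ on $G_1$, and $|e_\alpha-e|\ge c$ on $G\setminus G_1$. By Step 3 and \eqref{bad},
\begin{equation}\label{G1}
\mu(G_1^c)\le C\Phi,\qquad\int_{G_1}|z_\alpha|^2d\mu\le C\Phi .
\end{equation}

Choose $\tilde t\in\A$ whose gradient $\tilde\xi$ satisfies $\<\tilde\xi,V\>=F^0(V)$. On the ball of radius $2c_1$ in $N$, Lemma \ref{cyl}(iii) gives $\<\tilde\xi,V+z\>\le F^0(V+z)\le F^0(V)+C\Phi$. By linearity and convexity, on this ball
\[
|\<\tilde\xi,z\>|\le C\Phi|z|,\qquad F^0(V+z)\le F^0(V)+C\Phi|z| .
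\]
Also $|\<\tilde\xi-\xi,V\>|\le C\Phi$. So $|D(\tilde t-t)|\le C\Phi$. If $\tilde k_\alpha$ denotes the slope of $\tilde t$ on a needle, it follows that
\begin{equation}\label{kk}
\int_G(\tilde k_\alpha-k_\alpha)^2d\mu\le C\Var_\mu(\tilde t-t)\le C\Phi^2 .
\end{equation}
On $G_1$ we have
\begin{equation}\label{slopes}
k_\alpha=\frac1{F^0(V+z_\alpha)}\ge1-C\Phi,\qquad\tilde k_\alpha=\frac{\<\tilde\xi,V+z_\alpha\>}{F^0(V+z_\alpha)}\ge1-C\Phi|z_\alpha| .
\end{equation}
On $G\setminus G_1$ we have $1-\tilde k_\alpha\le o(1)+|\tilde k_\alpha-k_\alpha|$, by \eqref{good}. Now \eqref{G1} and \eqref{kk} give $\int_G(1-\tilde k_\alpha)\,d\mu=o(\Phi)$. Hence, by \eqref{Ra} and \eqref{bad},
\[
12\Var_\mu\tilde t\ge\int_G\tilde k_\alpha^2(1-R_\alpha)\,d\mu\ge1-o(\Phi).
\]
Finally, \eqref{ts}, \eqref{Ra} and \eqref{slopes} give $\|\tilde t-t\|_{G_1}^2=o(\Phi)$. Since $\mu(G_1)\ge\frac12$ and $\Var_\mu(\tilde t-t)\le C\Phi^2$, we get $\|\tilde t-t\|^2=o(\Phi)$.

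\medskip
\noindent{\bf Step 5:} $\|r\|^2=o(\Phi)$.

By \eqref{N}, \eqref{ts}, \eqref{Ra} and \eqref{slopes},
\begin{equation}\label{amp}
\|u-a_\alpha g(t)\|_{G_1}^2+\|(u-a_\alpha g(t))'\|_{G_1}^2=o(\Phi).
\end{equation}
We must show that the amplitudes $a_\alpha$ almost agree. Let $D_N$ be the component of $D$ in $N$. Apply Lemma \ref{cyl}(iii) to the vectors $V+z_\alpha+z$ with $|z|\le c_1$. On $G_1$ this gives
\[
(1+C\Phi)F(\nabla u)\ge|\<\nabla u,V+z_\alpha\>|+c_1|D_Nu|\ge|u'|+c_1|D_Nu| .
\]
So $|D_Nu|^2\le C(F^2(\nabla u)-u'^2)+C\Phi^2F^2(\nabla u)$ there. By \eqref{N}, $\|D_Nu\|^2_{G_1}=o(\Phi)$.

On the slab $T$ we have $g(t)\ge c$. Put $f=r/g(t)=u/g(t)-1$ there. On $T\cap G_1$ we have $|Df|\le C(|f'|+|D_Nu|)$, and $f'$ is controlled by \eqref{amp}. On $T\setminus G_1$ we use \eqref{loc} and \eqref{G1}. Thus
\[
\|Df\|^2_{T\cap G_1}=o(\Phi),\qquad\|Df\|^2_{T\setminus G_1}\le C\Phi .
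\]
Let $M$ be a median of $f$ on $T$. Then $|M|+\|f-M\|_T\le C\sqrt\Phi$. By \eqref{ui} and \eqref{G1}, $\|f-M\|^2_{T\setminus G_1}=o(\Phi)$. The first inequality in \eqref{kls2} now gives
\[
\|f-M\|_T^2\le C\|f-M\|_T\|Df\|_{T\cap G_1}+C\|f-M\|_{T\setminus G_1}\|Df\|_{T\setminus G_1}=o(\Phi).
\]

Every good needle has $\mu_\alpha(T)\ge\frac18$. Comparing with \eqref{amp}, we get $\int_{G_1}(a_\alpha-1-M)^2d\mu=o(\Phi)$, and hence $\|u-(1+M)g(t)\|^2_{G_1}=o(\Phi)$. The same bound holds on $G_1^c$, by \eqref{ui} and \eqref{G1}. Since $\|u\|=1$ and $\|g(t)\|=1+O(\Phi)$, it follows that $M=o(\sqrt\Phi)$. So $\|r\|^2=o(\Phi)$.

Steps 4 and 5 give $\Phi\le R(\tilde t)+\|u-g(\tilde t)\|^2=o(\Phi)$, the desired contradiction.
\end{proof}

We now remove the smallness assumption, by keeping $u$ fixed and varying the measure.

\begin{proof}[Proof of Theorem \ref{stab}]
Take $K=\overline\Omega$. By density we may assume that $u$ is a polynomial. Since $\Phi\le2$, it suffices to prove that $\Phi\le C_0\e'$ whenever $\e<\e'<c_0/C_0$. Put
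\[
f=(\pi^2+\e')u^2-F^2(\nabla u).
\]
Let $\mathcal M$ be the set of log-concave probability measures $\nu$ on $K$ with
\[
\int u\,d\nu=0,\qquad\int f\,d\nu\ge\e'-\e .
\]
It is weakly compact and contains $\mu$. On $\mathcal M$ the integral $\int u^2d\nu$ is bounded away from zero. So $\mathcal M$ contains no point mass, and the quantity $\Phi(\nu)$ associated with $\nu$ and $u/\|u\|_{L^2(\nu)}$ is continuous on $\mathcal M$. The deficit of this normalized function is less than $\e'$. By Theorem \ref{gap},
\[
\mathcal B:=\{\nu\in\mathcal M\mid\Phi(\nu)>C_0\e'\}=\{\nu\in\mathcal M\mid\Phi(\nu)\ge c_0\},
\]
and every member of $\mathcal B$ has dimension at least two. In particular $\mathcal B$ is open and closed in $\mathcal M$. We claim that it is empty.

Suppose not. Among the maximizers of $\int f\,d\nu$ on $\mathcal B$, choose $\nu$ whose barycenter has the largest Euclidean length. The affine functions on the hull of $\nu$ form a space of dimension at least three. So there is an affine $L$, not zero on the hull, with $\int L\,d\nu=\int uL\,d\nu=0$. For small $|\theta|$, the measure $\nu_\theta=(1+\theta L)\nu$ is a log-concave probability measure with $\int u\,d\nu_\theta=0$.

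If $\int fL\,d\nu\ne0$, then $\int f\,d\nu_\theta>\int f\,d\nu$ for one sign of $\theta$. For small $\theta$ of that sign, $\nu_\theta$ lies in $\mathcal M$, and hence in $\mathcal B$. This is impossible. So $\int fL\,d\nu=0$, and $\nu_\theta$ is a maximizer in $\mathcal B$ for all small $|\theta|$. Its barycenter moves along a line with velocity $\int xL\,d\nu$. This vector is nonzero, because its pairing with $\nabla L$ is $\int L^2d\nu$. So the length of the barycenter increases for one sign of $\theta$, contrary to the choice of $\nu$.

Thus $\mathcal B$ is empty, and $\Phi(\mu)\le C_0\e'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Scale so that $d_F=1$, and put $R=1-12\sigma_F^2=\min_{\A}R(t)\ge0$. The bracket in \eqref{two} equals $R/(1-R)$. Let $t\in\A$ attain this minimum. Testing \eqref{ray} with functions of $t$ and using Lemma \ref{1d}(i), we obtain the upper bound.

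Theorem \ref{stab} gives
\begin{equation}\label{lin}
\lambda_1-\pi^2\ge cR .
\end{equation}
By \eqref{kls2}, in coordinates where the covariance is the identity,
\[
\Var_\mu u\le C\int\<\Sigma\nabla u,\nabla u\>\,d\mu\le C\sigma_F^2\int F^2(\nabla u)\,d\mu .
\]
So $\lambda_1\ge c_2/(1-R)$ with a universal $c_2>0$. If $1-R\le c_2/(2\pi^2)$, then $\lambda_1-\pi^2\ge c_2/(2(1-R))$. Otherwise \eqref{lin} gives the lower bound.

By \eqref{two}, equality in \eqref{WX} is equivalent to $R=0$. By Lemma \ref{1d}(i), this means that some $t\in\A$ is uniformly distributed on $J$. Then $\xi=\nabla t$ has $F(\xi)=1$, and all sections $\overline\Omega\cap\{t=\tau\}$, $\tau\in J$, have the same volume. By the equality case of the Brunn-Minkowski inequality \cite{Sch}, the two end sections are translates of each other, and $\overline\Omega$ is their convex hull. This is a cylinder of the stated kind. Conversely, such a cylinder has $R=0$.

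For such a cylinder, $v+\omega-\omega$ is an $(n-1)$-dimensional subset of the face $\mathcal W\cap\{\<\xi,\cdot\>=1\}$. Conversely, suppose that this face has dimension $n-1$. Take $v$ in its relative interior, and let $\omega$ be a small ball in $\xi^\perp$. Then $\omega+[0,1]v$ has diameter $1$ and gives equality.
\end{proof}

\section{Estimates in terms of the width}\label{width}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $d_F=1$ and $K=\overline\Omega$, and let $R$ and $t$ be as in the last proof. By \eqref{lin}, it suffices to bound the remainders in \eqref{mod} and \eqref{euc} by $CR$. They are bounded, so we may assume that $R$ is small. Let $R<\rho\le c$, and put $K_\tau=K\cap\{t=\tau\}$. By Lemma \ref{1d}(ii), for a large universal $C_2$ the sections $K_\pm$ at $\tau=\pm(\frac12-C_2\rho)$ have at least half of the maximal volume of a section. Here ${\rm vol}$ denotes the $(n-1)$-dimensional volume.

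Let $\Delta$ be the $F^0$-diameter of $K_+$, attained at $x$ and $x'$, and let $y\in K_-$. The vectors $x-y$ and $x'-y$ lie in $\mathcal W$, and their average has $F^0$-norm at least $1-2C_2\rho$. Hence
\begin{equation}\label{De}
\delta_F(\Delta)\le2C_2\rho .
\end{equation}

We claim that $\Delta\ge w_F/8$. Let $B=\mathcal W\cap(\nabla t)^\perp$, and let $K_*$ be the section at the midpoint of $t(K)$. Joining $K_\tau$ to a point at the far end of $K$, we see that $K_*$ contains a translate of $\frac12K_\tau$. Since $K-K\supset w_F\mathcal W$,
\[
w_FB\subset\bigcup_\tau(K_\tau-K_\tau)\subset2(K_*-K_*).
\]
For a convex body $L$ of dimension $n-1$, the Brunn-Minkowski and Rogers-Shephard inequalities \cite{Sch} give $2^{n-1}\le{\rm vol}(L-L)/{\rm vol}\,L\le4^{n-1}$. As $K_+-K_+\subset\Delta B$, we obtain
\[
\Big(\frac\Delta2\Big)^{n-1}{\rm vol}\,B\ge{\rm vol}\,K_+\ge\frac12{\rm vol}\,K_*\ge\frac12\Big(\frac{w_F}8\Big)^{n-1}{\rm vol}\,B .
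\]
This proves the claim. Letting $\rho\downarrow R$ in \eqref{De}, we get \eqref{mod}.

For the Euclidean norm, $\delta_F(\tau)\ge\tau^2/8$, so $w^2\le CR$. Moreover, $\sigma_2^2+\dots+\sigma_n^2$ is the smallest trace of the covariance on a hyperplane. By \eqref{trans} it is at most $C\rho$. Letting $\rho\downarrow R$ gives \eqref{euc}.
\end{proof}

\end{document}
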